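\documentclass[envcountsame,11pt]{llncs}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{xspace}

\DeclareMathOperator{\val}{Val}
\DeclareMathOperator{\appeal}{Appeal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\on}{on}
\DeclareMathOperator{\off}{off}

\newcommand{\norg}{\textsc{Nor}\xspace}
\newcommand{\actionswitch}{\textsc{ActionSwitch}\xspace}
\newcommand{\dms}{\textsc{DantzigMdpSol}\xspace}
\newcommand{\basisentry}{\textsc{BasisEntry}\xspace}
\newcommand{\dls}{\textsc{DantzigLpSol}\xspace}

\title{The Complexity of the Simplex Method: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Fearnley and Savani proved that two questions about the simplex method with
Dantzig's pivot rule are PSPACE-complete: whether a given variable is in the
final basis, and whether it ever enters the basis. We give a short,
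self-contained proof of both theorems, and of their counterparts for policy
iteration on Markov decision processes (MDPs). The reduction is from quantified
Boolean formulas, and it uses two states per variable, one per clause, and three
more. The resulting MDP has no cycles other than self-loops, and the pivot rule
never meets a tie. The same instances prove the theorems for Bland's rule.
\end{abstract}

\section{Introduction}

The simplex method solves a linear program by moving from one feasible basis to
the next, under the direction of a \emph{pivot rule}. \emph{Dantzig's pivot
rule} brings in the improving variable whose reduced cost has the greatest
magnitude~\cite{D63}, and \emph{Bland's rule} brings in the improving variable
of least index~\cite{B77}. Both can take exponentially many
steps~\cite{KM72,AC78}.

Fearnley and Savani~\cite{FS15} showed that the path taken by Dantzig's pivot
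rule is also hard to predict. They considered two problems whose input is a
linear program, a feasible starting basis, and a variable~$v$. In \dls we must
decide whether $v$ belongs to the optimal basis at which the rule stops. In
\basisentry the variable $v$ is initially non-basic, and we must decide whether
it enters the basis at some step.

\begin{theorem}[\cite{FS15}]
\label{thm:lp}
The problems \dls and \basisentry are PSPACE-complete, however ties between
entering or leaving variables are resolved.
\end{theorem}

Their proof goes through policy iteration for Markov decision processes (MDPs),
where the analogue of Dantzig's pivot rule switches an action of greatest
appeal. Given an MDP, a starting policy, and an action $a$, the problem \dms
asks whether the final policy uses $a$. The problem \actionswitch asks whether
$a$, unused at the start, is ever switched.

\begin{theorem}[\cite{FS15}]
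\label{thm:mdp}
The problems \dms and \actionswitch are PSPACE-complete, however ties between
actions are resolved.
\end{theorem}

This paper gives a much shorter proof of both theorems. The only result that we
use without proof is the PSPACE-completeness of quantified Boolean formulas.

\paragraph{\bf Techniques.}

The original reduction iterates a Boolean circuit $2^n$ times. Two copies of the
circuit feed each other, and they exchange roles at each tick of a clock. The
exchange consists of eight kinds of switch, whose order is enforced by
individually tuned probabilities. The verification fills more than a dozen
appendices. Two ideas let us do without this machinery.

The first is to deal with all probabilities in advance. We work with circuits in
which each gate selects one of two affine forms in the earlier gates, and in
which improving switches are made according to a fixed ranking. The forms may
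have negative coefficients, so negation is just a minus sign. One change of
variables turns any such circuit into an MDP on which Dantzig's rule obeys the
ranking (Lemma~\ref{lem:compile}).

The second is to evaluate a quantified formula instead of iterating a circuit.
This needs no feedback. A counter runs through the leaves of the formula's game
tree, and one gate for each level of the tree remembers the result of the left
subtree. The construction consists of four equations, and its analysis has a
single invariant. The price is that our actions have many successors, whereas
those in~\cite{FS15} have at most two. Neither theorem restricts this number.

\paragraph{\bf Related work.}

Disser and Skutella~\cite{DS18} showed that Dantzig's pivot rule can be made to
enumerate the candidate solutions of an NP-hard problem. Adler, Papadimitriou,
and Rubinstein~\cite{APR14} designed an artificial rule for which it is
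PSPACE-complete to decide whether a given basis is visited, and they conjectured
the same for most classical rules. Theorem~\ref{thm:lp} was recently used by
Disser and Mosis~\cite{DM26} to prove hardness for Wolfe's method. We know of no
earlier proof of it other than that of~\cite{FS15}.

Several of our ingredients are borrowed. The clock is the Klee--Minty
recursion~\cite{KM72} under a least-index rule, as in~\cite{AC78,MC94}. Amenta
and Ziegler~\cite[Observation~2.6]{AZ99} observed that scaling makes Dantzig's
pivot rule follow Bland's rule. In an MDP the scaling is done by self-loops.
This is the appeal reduction gadget of~\cite{FS15}, which has precursors
in~\cite{MC94,F10}; see also~\cite{DM23} for MDPs on which the two rules make
the same switches. Our removal of negative coefficients is akin to writing a
ReLU network as a difference of convex functions~\cite{ZNL18}. Finally, we take
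two further ideas from~\cite{FS15}: a bit can be stored by postponing an
improving switch, and an answer can be preserved by making two actions equally
good. Our contribution is the formula evaluator, together with the general
translation that allows it to be so small.

\paragraph{\bf Roadmap.}

Section~\ref{sec:prelim} reduces both theorems to statements about ranked
circuits. Section~\ref{sec:qbf} describes the problem that we reduce from.
Section~\ref{sec:construction} gives the construction, and
Section~\ref{sec:proof} proves it correct. The standard link between MDPs and
linear programs is proved in Appendix~\ref{app:lp}.

\section{Preliminaries}
\label{sec:prelim}

All four problems lie in PSPACE, because the algorithm can be simulated while
storing only the current basis or policy. Here we make the usual assumption that
the rule for resolving ties prevents cycling and runs in polynomial space. The
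rest of the paper concerns hardness, which needs no assumption on that rule.

\paragraph{\bf Markov decision processes.}

Our MDPs have states $0,1,\dots,N$. State $0$ is a sink, whose only action is a
self-loop with reward $0$. Each state $i \ge 1$ has a set of actions $A_i$, and
we put $A = A_1 \cup \dots \cup A_N$. An action $a$ earns reward $r(a)$ and
leads to state $j$ with probability $p(j,a)$. We need only \emph{triangular}
MDPs, in which each $a \in A_i$ satisfies $p(i,a)<1$, and $p(j,a)=0$ for all
$j>i$.

A \emph{policy} $\sigma$ selects an action $\sigma(i) \in A_i$ for each
$i \ge 1$. Its \emph{values} are the unique solution of
\begin{equation}
\label{eq:val}
\val^\sigma(i) = r(\sigma(i)) + \sum_{j=1}^N p(j,\sigma(i)) \val^\sigma(j)
\qquad (1 \le i \le N).
\end{equation}

\paragraph{\bf Dantzig's rule.}

The \emph{appeal} of an action $a \in A_i$ is
\begin{equation*}
\appeal^\sigma(a) = r(a) + \sum_{j=1}^N p(j,a) \val^\sigma(j) - \val^\sigma(i).
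\end{equation*}
To \emph{switch} $a$ is to replace $\sigma(i)$ by $a$. Policy iteration with
\emph{Dantzig's rule} switches an action of greatest appeal for as long as that
appeal is positive. In a triangular MDP every policy reaches the sink with
probability $1$. Its average reward is therefore $0$ and its bias is
$\val^\sigma$, so this algorithm is the average-reward policy iteration
of~\cite{FS15}.

\paragraph{\bf The connection with linear programming.}

To a triangular MDP we associate the linear program
\begin{equation}
\label{eq:lp}
\text{maximize } \sum_{a \in A} r(a)\, y_a
\quad \text{subject to} \quad
\sum_{a \in A_j} y_a - \sum_{a \in A} p(j,a)\, y_a = 1 \ \ (1 \le j \le N),
\quad y \ge 0.
\end{equation}
The next lemma is standard (see~\cite{Put94}), and is proved in
Appendix~\ref{app:lp}.

\begin{lemma}
\label{lem:lp}
The feasible bases of~\eqref{eq:lp} are the sets
$\{y_{\sigma(1)},\dots,y_{\sigma(N)}\}$, where $\sigma$ is a policy, and all of
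them are non-degenerate. At the basis of $\sigma$, the reduced cost of $y_a$ is
$\appeal^\sigma(a)$. If $y_a$ enters, where $a \in A_i$, then $y_{\sigma(i)}$ is
the only variable that can leave.
\end{lemma}

\paragraph{\bf Ranked circuits.}

A \emph{ranked circuit} is a list of gates $g_1,\dots,g_N$. Gate $g_i$ has two
\emph{options}, and each option $a$ is an affine form
\begin{equation*}
\ell_a(g) = b_a + \sum_{1 \le j<i} c_{a,j}\, g_j
\end{equation*}
with integer coefficients, written in binary. The $2N$ options are given
distinct \emph{ranks} $1,\dots,2N$. We write $g_i \leftarrow \{\ell,\ell'\}$ to
define a gate with options $\ell$ and $\ell'$.

A \emph{policy} selects one option at each gate. Evaluating the selected options
in order gives each gate an integer value, which we also denote by $g_i$. An
option $a$ of gate $g_i$ is \emph{switchable} if $\ell_a(g)>g_i$. The \emph{run}
from a given policy repeatedly switches to the switchable option of least rank,
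and stops when there is none. Note that a switch may change the values of later
gates, but it leaves their selections as they are.

\begin{lemma}
\label{lem:compile}
From a ranked circuit we can compute, in polynomial time, a triangular MDP in
which $A_i$ is the set of options of $g_i$, and in which the following hold
under every policy.
\begin{itemize}
\item An option is switchable if and only if its appeal is positive.
\item Of two switchable options, the one of smaller rank has strictly greater
appeal.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be the least positive integer with $|b_a| + \sum_j |c_{a,j}| \le L$ for
all $a$. Put $\delta = 1/(2NL)$ and $\varepsilon = \delta^{N+1}$. We relate
vectors $g, V \in \mathbb{R}^N$ by the invertible change of variables
\begin{equation}
\label{eq:change}
\delta^i g_i = V_i - \frac{1}{2N} \sum_{j<i} V_j \qquad (1 \le i \le N).
\end{equation}
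Let $a$ be an option of $g_i$. Substituting~\eqref{eq:change} into $\ell_a$
defines numbers $q_{a,j}$ such that
\begin{equation}
\label{eq:q}
\delta^i \ell_a(g) + \frac{1}{2N} \sum_{j<i} V_j
= \delta^i b_a + \sum_{j<i} q_{a,j} V_j .
\end{equation}
The term $\delta^i c_{a,j} g_j = \delta^{i-j} c_{a,j} \cdot \delta^j g_j$
contributes at most $\delta |c_{a,j}|$, in absolute value, to each coefficient.
Hence every $q_{a,j}$ is within $\delta L = \frac{1}{2N}$ of $\frac{1}{2N}$, and
so lies in $[0,\frac1N]$. With $\lambda_a = \varepsilon^{\rank(a)}$, we may
therefore define an action by
\begin{equation*}
r(a) = \lambda_a \delta^i b_a, \qquad
p(i,a) = 1-\lambda_a, \qquad
p(j,a) = \lambda_a q_{a,j} \quad (1 \le j < i),
\end{equation*}
sending the remaining probability to the sink. These numbers have polynomially
many bits. By~\eqref{eq:change} and~\eqref{eq:q},
\begin{equation}
\label{eq:key}
r(a) + \sum_{j=1}^N p(j,a) V_j - V_i
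= \lambda_a \delta^i \bigl(\ell_a(g) - g_i\bigr).
\end{equation}

Now let $g$ be the vector of gate values under a policy $\sigma$. The right-hand
side of~\eqref{eq:key} vanishes for every selected option, so $V$
solves~\eqref{eq:val}. Thus $V = \val^\sigma$, and~\eqref{eq:key} is the appeal
of $a$. This proves the first claim. By induction on $i$, both options of $g_i$
evaluate to integers of absolute value at most $L^i$. So a switchable option has
$1 \le \ell_a(g)-g_i \le 2L^i$. Since $\varepsilon < \delta^i$ and
$2L^i\delta^i \le 1$, we obtain
\begin{equation*}
\varepsilon^{\rank(a)+1} < \appeal^\sigma(a) \le \varepsilon^{\rank(a)},
\end{equation*}
which proves the second claim. \qed
\end{proof}

By Lemmas~\ref{lem:lp} and~\ref{lem:compile}, the run of a ranked circuit,
Dantzig's rule on its MDP, and Dantzig's pivot rule on~\eqref{eq:lp} all make
the same switches, and no tie ever occurs. To prove Theorems~\ref{thm:lp}
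and~\ref{thm:mdp}, it is therefore enough to show that two questions about a run
are PSPACE-hard: whether it ever switches to a given, initially unselected
option, and whether its final policy selects a given option.

\section{Quantified Boolean Formulas}
\label{sec:qbf}

It is PSPACE-complete to decide the truth of a fully quantified Boolean formula
in prenex form whose matrix is in 3-CNF~\cite{SM73,S76}. After adding unused
variables, we may assume that the formula is
\begin{equation*}
\Phi = \forall x_n\, \exists x_{n-1} \cdots \exists x_2\, \forall x_1\ \varphi,
\end{equation*}
where $n$ is odd and $\varphi$ has $m$ clauses. As PSPACE is closed under
complement, deciding whether $\Phi$ is false is also PSPACE-complete.

We identify an assignment $x$ with the binary number $x_n \dots x_1$, and we
write $x[k{:=}b]$ for the result of setting bit $k$ to $b$. Let $T_0(x)=1$ if
$x$ violates $\varphi$, and let $T_0(x)=0$ otherwise. For $1 \le k \le n$, let
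\begin{equation}
\label{eq:tree}
T_k(x) =
\begin{cases}
0 & \text{if } T_{k-1}(x[k{:=}0])=1 \text{ or } T_{k-1}(x[k{:=}1])=1,\\
1 & \text{otherwise.}
\end{cases}
\end{equation}
This is the game tree of $\Phi$, written with \norg gates. The function $T_k$
depends only on $x_{k+1},\dots,x_n$. Read as formulas, $T_1$ is
$\forall x_1\, \varphi$, and $T_{k+2}$ is
$\forall x_{k+2}\, \exists x_{k+1}\, T_k$. Hence the constant $T_n$ is $1$ if
and only if $\Phi$ is true.

\section{The Construction}
\label{sec:construction}

We define a ranked circuit $\mathcal{C}(\Phi)$ with gates
$x_n,\dots,x_1,x_0,\ d_1,\dots,d_m,\ z_1,\dots,z_n$, in this order. The gates
$d_i$ and $z_k$ have the form $g \leftarrow \{0,f\}$. We call the options of
such a gate $\off(g)$ and $\on(g)$, respectively, and we say that $g$ is
\emph{off} or \emph{on} according to which is selected. Thus a gate that is on
can be switched off exactly when $f<0$, and a gate that is off can be switched
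on exactly when $f>0$.

\subsection{The clock}

Let $x_{n+1}$ stand for the constant $0$. The clock consists of the gates
\begin{equation}
\label{eq:clock}
x_k \leftarrow \{x_{k+1},\ 1-x_{k+1}\} \qquad (0 \le k \le n).
\end{equation}
Under every policy these gates have values in $\{0,1\}$. The unselected option
of $x_k$ has value $1-x_k$, so it is switchable if and only if $x_k=0$.
Switching it complements $x_k,\dots,x_0$. In particular, a switch at the lowest
zero bit adds one to the binary number $x_n \dots x_1x_0$.

The bits $x = x_n \dots x_1$ hold the current assignment. The extra bit $x_0$
gives each assignment two phases: we evaluate while $x_0=0$, and we reset while
$x_0=1$.

\subsection{Clause gates}

Let $s_i$ be the sum of the three literals of clause $i$, where $\neg x_k$ is
written as $1-x_k$. The clause gates are
\begin{equation}
\label{eq:clause}
d_i \leftarrow \{0,\ 1-2s_i\} \qquad (1 \le i \le m).
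\end{equation}
We abbreviate $d_1+\dots+d_m$ by $z_0$. When no clause gate has a switchable
option, $z_0$ is the number of clauses that $x$ violates.

\subsection{\norg gates}

Put $K = 5m+2n+3$. For $1 \le k \le n$, level $k$ of the game tree is handled by
the single gate
\begin{equation}
\label{eq:nor}
z_k \leftarrow \{0,\ f_k\}, \qquad \text{where} \quad
f_k = 1 - 2z_{k-1} + 2K^k u_k
\quad \text{and} \quad
u_k = x_0 + \sum_{0<i<k} (1-x_i).
\end{equation}
The integer $u_k$ lies between $0$ and $n$. It is zero exactly when we are
evaluating the last leaf below a node of level $k-1$. At these times
$f_k = 1-2z_{k-1}$, so a child whose value is $1$ causes $z_k$ to be switched
off. The next lemma shows that $z_k$ cannot be switched off at any other time.

\begin{lemma}
\label{lem:guard}
Under every policy, if $u_k \ne 0$ then $f_k > 0$.
\end{lemma}

\begin{proof}
We have $|z_{k-1}| \le K^k$ by induction: $|z_0| \le 5m \le K$, and
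$|z_k| \le |f_k| \le 1+2K^k+2nK^k \le K^{k+1}$. So $u_k \ge 1$ gives
$f_k \ge 1-2K^k+2K^k = 1$. \qed
\end{proof}

\subsection{The ranking}

We list the options by increasing rank, in three groups. The name of a gate
stands for both of its options, in either order.
\begin{enumerate}
\item $d_1,\ d_2,\ \dots,\ d_m$.
\item $\off(z_1),\ \off(z_2),\ \dots,\ \off(z_n)$.
\item $x_0,\quad x_1,\ \on(z_1),\quad x_2,\ \on(z_2),\quad \dots,\quad
x_n,\ \on(z_n)$.
\end{enumerate}
The third group provides the memory. Once $z_k$ is off, it stays off until
$x_0,\dots,x_k$ are all $1$, that is, until the current node of level $k$ has
been dealt with.

In the initial policy, each clock gate $x_k$ selects $x_{k+1}$, every clause
gate is off, and every \norg gate is on. All clock gates then have value $0$.

\section{The Proof}
\label{sec:proof}

We say that a policy is \emph{ready for} an assignment $x$ if the clock holds
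$x$, if $x_0=0$, and if for all $1 \le k \le n$,
\begin{equation}
\label{eq:inv}
z_k \text{ is off} \quad \Longleftrightarrow \quad
x_k = 1 \text{ and } T_{k-1}(x[k{:=}0]) = 1 .
\end{equation}
In words, $z_k$ is off when we have moved to the right child at level $k$, and
the left child had value $1$. There is no condition on the clause gates. The
initial policy is ready for $0$.

In the next two lemmas we follow the run from a policy that is ready for $x$.
Let $j$ be the number of trailing ones of $x$, so that $x_1=\dots=x_j=1$, and
either $j=n$ or $x_{j+1}=0$.

\subsection{Evaluating the gates}

\begin{lemma}
\label{lem:eval}
The run makes switches from groups 1 and 2 until neither group has a switchable
option. At that point:
\begin{enumerate}
\item[(a)] for $1 \le k \le j$, the gate $z_k$ is off if and only if $T_k(x)=0$;
\item[(b)] if $j<n$, the gate $z_{j+1}$ is off if and only if $T_j(x)=1$;
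\item[(c)] no gate $z_k$ with $k>j+1$ has been switched.
\end{enumerate}
\end{lemma}

\begin{proof}
The clause gates have the least ranks and read only the clock, so the run begins
by switching each of them at most once. A switch at $z_k$ has no effect on
earlier gates. Hence the run then considers $\off(z_1),\dots,\off(z_n)$ once
each, in this order, and takes those that are switchable. Since $x_0=0$, we have
$u_k=0$ if and only if $k \le j+1$. Lemma~\ref{lem:guard} now gives~(c).

Call $z_k$ \emph{correct} if either $T_k(x)=1$ and $z_k \ge 1$, or $T_k(x)=0$
and $z_k=0$. After the clause gates have been switched, $z_0$ is correct. Let
$1 \le k \le \min(j+1,n)$, and suppose that $z_{k-1}$ is correct when
$\off(z_k)$ is considered. Then $f_k = 1-2z_{k-1}$ is negative if
$T_{k-1}(x)=1$, and is equal to $1$ otherwise. So afterwards $z_k$ is off if and
only if it was already off or $T_{k-1}(x)=1$. There are two cases.
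\begin{itemize}
\item If $k \le j$, then $x = x[k{:=}1]$. By~\eqref{eq:inv}, the gate was
already off if and only if $T_{k-1}(x[k{:=}0])=1$. By~\eqref{eq:tree}, it is now
off if and only if $T_k(x)=0$, which is~(a). If it is on, then its value is
$f_k=1$. Hence $z_k$ is correct, and the induction continues.
\item If $k=j+1$, then $x_k=0$, so the gate was on by~\eqref{eq:inv}. This
gives~(b). \qed
\end{itemize}
\end{proof}

\subsection{Advancing the clock}

\begin{lemma}
\label{lem:tick}
After the switches of Lemma~\ref{lem:eval}, the run switches $x_0$, and then
switches on those of $z_1,\dots,z_j$ that are off. If $j=n$, it then stops. If
$j<n$, it then switches $x_{j+1}$, and the resulting policy is ready for $x+1$.
\end{lemma}

\begin{proof}
The gate $x_0$ has value $0$ and comes first in group 3, so it is switched. This
does not affect the clause gates. For as long as $x_0=1$, Lemma~\ref{lem:guard}
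gives $f_k>0$ for all $k$. So nothing in group 2 is switchable, and $\on(z_k)$
is switchable whenever $z_k$ is off. The gates $x_0,\dots,x_j$ have value $1$
and cannot be switched. By the order of group 3, the run switches on those of
$z_1,\dots,z_j$ that are off. If $j=n$, no switchable option remains. Otherwise
the next switch is at $x_{j+1}$, after which the clock holds $x+1$ and $x_0=0$.

It remains to check~\eqref{eq:inv} for $x+1$. For $k \le j$, bit $k$ is now $0$
and $z_k$ is on, as required. For $k=j+1$, bit $k$ is now $1$. The assignments
$(x+1)[k{:=}0]$ and $x$ agree above bit $j$, so $T_j$ has the same value on
both, and~\eqref{eq:inv} is Lemma~\ref{lem:eval}(b). For $k>j+1$, the gate $z_k$
has not been switched and the bits $x_k,\dots,x_n$ have not changed,
so~\eqref{eq:inv} still holds. \qed
\end{proof}

\subsection{\actionswitch and \basisentry are PSPACE-complete}
\label{sec:entry}

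By Lemmas~\ref{lem:eval} and~\ref{lem:tick}, the run passes through policies
that are ready for $0,1,\dots,2^n-1$, and it stops with all \norg gates on. Only
the last assignment has $j=n$. Let $\tau$ be the policy just after the last
switch of $x_0$. Lemma~\ref{lem:guard}, and Lemma~\ref{lem:eval}(a) with $k=n$,
show that
\begin{equation}
\label{eq:answer}
\text{under $\tau$ we have $f_n>0$, and $z_n$ is off if and only if $\Phi$ is
false.}
\end{equation}
The gate $z_n$ is on initially. It is not switched on before $\tau$, and it is
not switched off after $\tau$. Therefore the run switches to $\off(z_n)$ if and
only if $\Phi$ is false. Since $\mathcal{C}(\Phi)$ can be written down in
polynomial time, \actionswitch and \basisentry are PSPACE-complete.

\subsection{\dms and \dls are PSPACE-complete}
\label{sec:final}

To keep the answer until the end of the run, we append one more gate,
\begin{equation}
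\label{eq:out}
w \leftarrow \{0,\ f_n - z_n\},
\end{equation}
which is initially off. We rank $\on(w)$ before all other options and $\off(w)$
after all other options. No gate reads $w$, so the switches at the other gates
are the same as before. The form $f_n-z_n$ equals $0$ when $z_n$ is on, and it
equals $f_n$ when $z_n$ is off.

If $\Phi$ is true, then $z_n$ is always on, so $w$ is never switched. If $\Phi$
is false, then by~\eqref{eq:answer} the gate $w$ is switched on, at the latest
when the other gates reach $\tau$. The run could switch it off only when no
other option is switchable. But then $z_n$ is on, so both options of $w$ have
value $0$, and $\off(w)$ is not switchable either.

Hence the final policy selects $\on(w)$ if and only if $\Phi$ is false. So \dms
and \dls are PSPACE-complete, and Theorems~\ref{thm:lp} and~\ref{thm:mdp} are
proved.

\paragraph{\bf Further consequences.}

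The same instances give three more facts.
\begin{itemize}
\item If the variables of~\eqref{eq:lp} are indexed by rank, then Bland's rule
also follows the run. So Theorem~\ref{thm:lp} holds for Bland's rule.
\item At every gate other than $w$, the two options always differ by an odd
integer. Without $w$, no non-basic variable ever has reduced cost $0$. So the
linear programs of Section~\ref{sec:entry} have a unique optimal solution, and
\basisentry remains PSPACE-hard for such programs.
\item The final selections at the gates other than $w$ can be found in
polynomial time, by choosing the larger option at each gate in turn. Adding
$\on(w)$ gives a basis that is visited if and only if $\Phi$ is false. So the
path problem of~\cite{APR14}, with the starting basis as part of the input, is
PSPACE-complete for both pivot rules.
\end{itemize}

\appendix

\section{Proof of Lemma~\ref{lem:lp}}
\label{app:lp}

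\begin{proof}
In~\eqref{eq:lp}, the column of an action $a \in A_i$ has the positive entry
$1-p(i,a)$ in row $i$, non-positive entries above it, and zeros below it. So the
columns of a policy form a non-singular triangular matrix, and back substitution
shows that all of its basic variables are strictly positive. Conversely, a
non-negative $y$ can satisfy row $j$ only if $y_a>0$ for some $a \in A_j$. A
feasible basis has $N$ elements, so it contains exactly one variable from each
$A_j$.

The equations that define the dual vector at the basis of $\sigma$
are~\eqref{eq:val}. The dual vector is therefore $\val^\sigma$, and the reduced
cost of $y_a$ is $\appeal^\sigma(a)$.

Finally, suppose that $y_a$ enters, where $a \in A_i$, and let $\sigma'$ be
obtained from $\sigma$ by switching $a$. The simplex method increases $y_a$
along the line on which the equality constraints hold and all other non-basic
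variables are $0$. The basic solution of $\sigma'$ lies on this line and has
$y_a>0$. At that point $y_{\sigma(i)}$ has fallen to $0$, while all other basic
variables are still positive. So $y_{\sigma(i)}$ is the unique leaving
variable. \qed
\end{proof}

\end{document}
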